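\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CPI}{CP_{\mathrm{I}}}
\newcommand{\CPII}{CP_{\mathrm{II}}}
\newcommand{\CPIV}{CP_{\mathrm{IV}}}

\begin{document}

\begin{center}
{\bf\Large Algebraic solutions of the Calogero--Painlev\'e systems\\[1mm]
of types I, II and IV}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:}
We classify the algebraic solutions of the $n$-particle Calogero--Painlev\'e
systems of types I, II and IV, for every $n$, all values of the parameters and
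every coupling constant $\kappa\in\C\setminus\Q$. This covers all repulsive
couplings. The solutions are rational, and they are B\"acklund transforms of
solutions indexed by the $2$-cores, the $3$-cores and the rectangular
partitions of $n$.

\section*{Introduction}

The six Painlev\'e equations arose around 1900 from the study of second order
equations without movable branch points. Their general solutions are
transcendental. For each of them, and for each of their higher order analogues,
a basic problem is to find all the algebraic solutions.

The equations $P_{\mathrm I}$, $P_{\mathrm{II}}$ and $P_{\mathrm{IV}}$ have no
fixed singularity in the finite plane, and their algebraic solutions are
rational. There is none for $P_{\mathrm I}$. Those of $P_{\mathrm{II}}$ and
$P_{\mathrm{IV}}$ are known from the work of Yablonskii \cite{Yab},
Vorob'ev \cite{Vor} and Murata \cite{Murata}; see also \cite{NY}. In higher
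order, Matsuda \cite{Matsuda} determined the rational solutions of the
Noumi--Yamada system of type $A_4^{(1)}$, and G\'omez-Ullate, Grandati and
Milson \cite{GGM} those of type $A_{2n}^{(1)}$. Diarra and Loray \cite{DL}
classified the algebraic solutions of the irregular Garnier systems.

Takasaki \cite{Takasaki} introduced another family of higher order analogues,
in which $n$ Painlev\'e particles interact through a Calogero potential. For
example, the system of type II is
\begin{equation}\label{eq:particles}
q_j''=2q_j^3+tq_j+\alpha-2\kappa^2\sum_{k\neq j}\frac1{(q_j-q_k)^3}
\qquad(1\le j\le n).
\end{equation}
The interaction is repulsive when $\kappa^2<0$. The system
(\ref{eq:particles}) also occurs in the theory of $\beta$-ensembles
\cite{Rumanov}. Bertola, Cafasso and Rubtsov \cite{BCR} obtained these
Calogero--Painlev\'e systems by reduction from the matrix Painlev\'e equations
\cite{Kawakami}, and constructed solutions for special couplings from uncoupled
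ones. Bershtein, Grigorev and Shchechkin \cite{BGS} described the B\"acklund
transformations and the dynamics of symmetric configurations. We know of no
classification of the algebraic solutions that is valid for general $n$.
Here we give one for types I, II and IV, when $\kappa\notin\Q$.

We use the matrix form of the systems, which allows the particles to collide.
Let $q,p$ be $n\times n$ matrices such that
\begin{equation}\label{eq:moment}
[q,p]=\kappa(1-vw)
\end{equation}
for some column $v$ and row $w$. The conjugacy classes of such pairs form the
Calogero--Moser space $\CM$. The three systems are
\begin{alignat*}{2}
&\CPI: &\quad& q'=p,\quad p'=6q^2+t,\\
&\CPII(\alpha): && q'=p,\quad p'=2q^3+tq+\alpha,\\
&\CPIV(\alpha_0,\alpha_1,\alpha_2): &&
f_i'=f_if_{i+1}-f_{i-1}f_i+\alpha_i\quad(i\in\Z/3\Z),
\end{alignat*}
where $(f_0,f_1,f_2)=(t-q-p,\,p,\,q)$ and $\alpha_0+\alpha_1+\alpha_2=1$.
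They preserve $[q,p]$. A {\it solution} is a local holomorphic solution
satisfying (\ref{eq:moment}), up to conjugation by a constant matrix; it is thus
a curve in $\CM$. It is {\it algebraic}, {\it rational} or {\it polynomial} if
the traces of all words in $q,p$ are such functions of $t$. For $\CPII$, the
eigenvalues of $q$ satisfy (\ref{eq:particles}) when they are distinct, and the
solution is then algebraic exactly when they are algebraic.

The following B\"acklund transformations \cite{BGS} preserve $[q,p]$.
For $\CPII$ we put $f=p+q^2+t/2$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|l|}
\hline
$\CPII$ & $s$ & $q\mapsto q+(\alpha+\frac12)f^{-1}$, \ $f\mapsto f$
 & $\alpha\mapsto-1-\alpha$\\
 & $\pi$ & $(q,p)\mapsto(-q,-p)$ & $\alpha\mapsto-\alpha$\\
\hline
$\CPIV$ & $s_i$ & $f_{i\pm1}\mapsto f_{i\pm1}\pm\alpha_if_i^{-1}$, \ $f_i\mapsto f_i$
 & $\alpha_i\mapsto-\alpha_i$, \ $\alpha_{i\pm1}\mapsto\alpha_{i\pm1}+\alpha_i$\\
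 & $\pi$ & $f_j\mapsto f_{j+1}$ & $\alpha_j\mapsto\alpha_{j+1}$\\
\hline
\end{tabular}
\end{center}

A partition is a {\it $j$-core} if it has no hook of length $j$. The $2$-cores
are the staircases $(k,k-1,\dots,1)$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\kappa\in\C\setminus\Q$. Every algebraic solution of $\CPI$,
$\CPII$ or $\CPIV$ is rational. Moreover:

{\rm(1)} $\CPI$ has no algebraic solution.

{\rm(2)} $\CPII(\alpha)$ has an algebraic solution if and only if $\alpha\in\Z$
and $n=k(k+1)/2$ for some integer $k$. The solution is then unique.

{\rm(3)} $\CPIV(\alpha_0,\alpha_1,\alpha_2)$ has an algebraic solution in
exactly the following two cases.
\begin{itemize}
\item[] {\rm Type A.} For some $i$, some positive integers $k,l$ with $kl=n$,
and some integers $m,m'$ which are both positive or both nonpositive,
\[
\alpha_{i+1}=m-(k-l)\kappa,\qquad\alpha_{i+2}=m'+(k-l)\kappa .
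\]
The solution is then unique.
\item[] {\rm Type B.}
$(\alpha_0,\alpha_1,\alpha_2)\equiv\pm(\frac13,\frac13,\frac13)\bmod\Z^3$, and
there is a $3$-core of size $n$. The solutions are then in bijection with the
$3$-cores of size $n$.
\end{itemize}
\end{theorem}

By \cite{GO}, the number of solutions of Type B is
$\sum_{d\mid3n+1}\left(\frac d3\right)$. All the solutions are obtained by
B\"acklund transformations from the explicit ones in Propositions
\ref{prop:II} and \ref{prop:IV}. For instance, for $n=3$ and $\alpha=1$ the
algebraic solution of (\ref{eq:particles}) consists of the three roots of
\begin{equation}\label{eq:example}
(tq+1)^3=4\kappa^2(2q^3+1).
\end{equation}
The hypothesis $\kappa\notin\Q$ cannot be removed; see the end of Section 7.
We do not classify the solutions for rational $\kappa$, and we do not treat the
systems of types III, V and VI.

The proof applies the residue theorem to the Hamiltonian and compares signs
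when the parameters lie in a fundamental domain, a technique used in
\cite{Matsuda} for the system of type $A_4^{(1)}$. In our case the residue at
infinity contains interaction terms, whose sign we cannot control. We show that
they lie in $\kappa\Q$, and remove them by a $\Q$-linear projection.

Section 1 attaches an ideal of $\C[x,y]$ to a rescaled solution. Sections 2 and
3 use it to study a solution at $t=\infty$ and at $t=c\in\C$. Section 4 contains
the residue calculus, and Section 5 the reduction of the parameters. In
Section 6 we find the solutions for reduced parameters, and in Section 7 we
deduce Theorem \ref{thm:main}. Throughout, $\kappa\in\C\setminus\Q$.

\section{Traces and Limit Ideals}

The space $\CM$ is a smooth affine variety \cite{Wilson}, and its regular
functions are generated by the traces of words. The trace of any word in two
matrices is a bihomogeneous polynomial in the traces of a fixed finite set of
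words \cite{Procesi}. We call the average of all rearrangements of a word a
{\it symmetrized word}.

\begin{proposition}\label{prop:words}
Suppose that $[x,y]=\gamma(1-vw)$ with $\gamma\ne0$. For every word $W$ in
$x,y$, both $\tr W$ and $wWv$ are given by universal polynomials in $\gamma$ and
the traces of symmetrized words.
\end{proposition}

\begin{proof}
The symmetrization $S$ of $W$ is a linear combination of powers of linear forms
in $x,y$. Hence $\tr(S[x,y])=0$, that is, $wSv=\tr S$. Exchanging the two middle
letters of $W_1xyW_2$ changes $\tr W$ and $wWv$ by
\[
-\gamma(\tr W_2W_1-wW_2W_1v)\quad\text{and}\quad
-\gamma(wW_1W_2v-wW_1v\cdot wW_2v).
\]
The assertion follows by induction on the length.
\end{proof}

Fix an algebraic solution, with $v,w$ constant. Let $F$ be the finite extension
of $\C(t)$ generated by the traces. The vectors $Wv$ span the whole space, since
on the quotient by their span we would have $[q,p]=\kappa$. Similarly the rows
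$wW$ span the dual space. The pairings $wW_1W_2v$ lie in $F$. Therefore the
$F$-span $V$ of the vectors $Wv$ has dimension $n$. It is stable under $q$, $p$
and $\nabla=d/dt$, and $\nabla v=0$. In a basis of $V$ we write
$\nabla=d/dt+\Gamma$.

Put $u=t-c$ for $c\in\C$, and $u=1/t$ for $c=\infty$. A {\it branch} at $c$ is a
$\C(t)$-embedding of $F$ in the field of Puiseux series in $u$. Given a branch,
we extend scalars to $\C((u^{1/e}))$, enlarging $e$ when necessary. We put
$O=\C[[u^{1/e}]]$, with maximal ideal $\m$.

Let $x,y$ be obtained from $q,p$, respectively, by subtracting scalars and
multiplying by nonzero scalars. Then $[x,y]=\eps\kappa(1-vw)$ for a scalar
$\eps$. We call $(x,y)$ {\it bounded} if the traces of all words in $x,y$ lie in
$O$, and {\it critical} if moreover the trace of some nonempty word is a unit.
Let $a,b$ be positive integers. If $(x,y)$ is not bounded, then by finite
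generation $(u^{ar}x,u^{br}y)$ is critical for a unique rational $r>0$.

The next proposition is a form of the well-known degeneration of $\CM$ to the
Hilbert scheme of points in the plane \cite{Nakajima,Wilson}.

\begin{proposition}\label{prop:limit}
Let $(x,y)$ be bounded, with $\eps\in O$, and let $L$ be the $O$-span of the
vectors $W(x,y)v$.

{\rm(1)} $L$ is free of rank $n$, and $x,y$ commute on $L/\eps L$.

{\rm(2)} If $\eps\in\m$, then $L/\m L=\C[x,y]/I$ for an ideal $I$ of colength
$n$. Let $n_z$ be the multiplicity of $I$ at $z\in\C^2$. Then
$\tr W\equiv\sum_zn_zW(z)\bmod\m$. In particular, if the pair is critical, $I$
is not supported at the origin alone.

{\rm(3)} Let $\eps\in\m$ and $\mu\,d/dt\in O\cdot u\,d/du$. Suppose that
$\mu x'$ and $\mu y'$ are noncommutative polynomials in $x,y$ over $O$, whose
commutative reductions modulo $\m$ are the components of a vector field $Z$.
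Then $\mu\nabla$ preserves $L$ and induces $Z$ on $\C[x,y]/I$. In particular,
$Z$ vanishes on the support of $I$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:words}, every row $wW$ maps $L$ into $O$. So $L$ is
finitely generated and $[x,y]L\subset\eps L$. This proves (1), and (2) follows
because $v$ is a cyclic vector. In (3), $\mu\,d/dt$ maps $O$ into $\m$. The
first assertion then follows from $\nabla v=0$ and the Leibniz rule. Finally, a
derivation of a finite dimensional commutative $\C$-algebra preserves each
maximal ideal.
\end{proof}

We call $I$ the {\it limit ideal} of the pair.

Our systems are Hamiltonian: $q'=\partial H/\partial p$ and
$p'=-\partial H/\partial q$, where $H=\tr(h+\ell)$ is given by the following
table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & $h(q,p,t)$ & $\ell(q,p)$ & $(a,b,\nu)$\\
\hline
$\CPI$ & $\frac12p^2-2q^3-tq$ & $0$ & $(2,3,4)$\\
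$\CPII$ & $\frac12(p^2-q^4-tq^2)$ & $-\alpha q$ & $(1,2,2)$\\
$\CPIV$ & $(t-q-p)pq$ & $\alpha_2p-\alpha_1q$ & $(1,1,1)$\\
\hline
\end{tabular}
\end{center}
Give $q,p,t$ the weights $a,b,\nu$. Then $a+b=\nu+1$, $h$ has weight $\nu+2$,
and $\ell$ has weight $1$. We use the vector fields
\[
X_\varphi=\varphi_y\partial_x-\varphi_x\partial_y,\quad
X^0=X_{h(x,y,0)},\quad X=X_{h(x,y,1)},\quad E=ax\partial_x+by\partial_y .
\]
In each case $X^0$ vanishes only at the origin. For
$(x,y)=(\sigma^aq,\sigma^bp)$ we have $\eps=\sigma^{\nu+1}$ and
\begin{equation}\label{eq:scale}
\sigma\,(x,y)'=X_{h(x,y,\sigma^\nu t)}+\eps X_\ell+\sigma'E .
\end{equation}
Here the matrix products are ordered as in the original system.

\section{Algebraic Solutions at $t=\infty$}

In this section we fix a branch at $\infty$ and write $[g]$ for the coefficient
of $t^{-1}$ in $g$. We put $\sigma=t^{-1/\nu}$ and
$(x,y)=(\sigma^aq,\sigma^bp)$. Then (\ref{eq:scale}) becomes
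\begin{equation}\label{eq:inf}
\eps t\,(x,y)'=X+\eps Y,\qquad Y=X_\ell-E/\nu .
\end{equation}

\subsection{The leading terms}

\begin{proposition}\label{prop:lead}
The pair $(x,y)$ is bounded, and its limit ideal $I$ is supported on the zeros
of $X$.
\end{proposition}

\begin{proof}
If it is not bounded, then $\sigma=t^{-r}$ gives a critical pair for some
$r>1/\nu$. By (\ref{eq:scale}) and Proposition \ref{prop:limit}(3), its limit
ideal is supported on the zeros of $X^0$. This contradicts Proposition
\ref{prop:limit}(2). The second assertion follows from (\ref{eq:inf}).
\end{proof}

The zeros of $X$ are listed in Section 2.3, and all are nondegenerate. At each
zero $z$ we choose Birkhoff coordinates. These are formal coordinates
$\xi,\eta$ centered at $z$, with $d\xi\wedge d\eta=dx\wedge dy$, such that
\[
X=G(\xi\eta)\,T,\qquad T=\xi\partial_\xi-\eta\partial_\eta,\qquad G(0)\neq0 .
\]
The field $G(0)T$ is the semisimple part of $X$ at $z$.

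\begin{proposition}\label{prop:monomial}
At each point of its support, $I$ is generated by monomials in $\xi,\eta$.
Moreover, $L$ has a basis beginning with $v$ in which
\begin{equation}\label{eq:expand}
x\equiv x_0+\eps x_1,\qquad y\equiv y_0+\eps y_1\pmod{\eps\m}.
\end{equation}
Here $x_0,y_0,x_1,y_1$ are constant matrices, and $x_0,y_0$ represent
multiplication by $x,y$ on $\C[x,y]/I$.
\end{proposition}

\begin{proof}
Put $B=O/\eps O$ and write $L/\eps L=B[x,y]/\tilde I$. The operator
$\eps t\,d/dt$ maps $O$ into $\eps O$. So $\eps t\nabla$ induces the $B$-linear
derivation $X$ on this ring, and $X\tilde I\subset\tilde I$.

The local factor at $z$ is $B[[\xi,\eta]]/\tilde I_z$, and it is free of finite
rank over $B$. As $G(\xi\eta)$ is a unit, $\tilde I_z$ is stable under $T$. Thus
the factor is the direct sum of the eigenspaces of $T$, and each of them is free
over $B$. Put $J=\xi\eta$. For $j\geq0$ the eigenspace with eigenvalue $j$ is a
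cyclic $B[J]$-module generated by $\xi^j$. Being free over $B$, it is
$B[J]/(P_j)$ with $P_j$ monic.

Multiplication by $\xi$ and by $\eta$ gives $P_{j+1}\mid P_j$ and
$P_j\mid JP_{j+1}$. Hence $P_j/P_{j+1}$ is $1$ or $J$. Since $P_j=1$ for large
$j$, every $P_j$ is a power of $J$. The same argument applies to $j\le0$. So
$\tilde I_z$ is generated by monomials, and therefore $\tilde I=BI$.

Choose polynomials $\varphi_1=1,\varphi_2,\dots,\varphi_n$ giving a basis of
$\C[x,y]/I$. The vectors $\varphi_k(x,y)v$, with any ordering of the factors,
form the required basis.
\end{proof}

\subsection{The first order terms}

For a polynomial vector field $Z=Z^1\partial_x+Z^2\partial_y$, define
\[
\Lambda(Z)=\tr\bigl(Z^1(x_0,y_0)\,y_1-Z^2(x_0,y_0)\,x_1\bigr).
\]
Since $x_0$ and $y_0$ commute, for any ordering of a polynomial $\varphi$ we have
\begin{equation}\label{eq:first}
\tr\varphi(x,y)\equiv\sum_zn_z\varphi(z)+\eps\Lambda(X_\varphi)\pmod{\eps\m}.
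\end{equation}
For a zero $z$ of $X$, put
$\zeta_z=(\zeta_z^1,\zeta_z^2)=-(DX_z)^{-1}Y(z)$. We write
$Z\wedge\zeta=Z^1\zeta^2-Z^2\zeta^1$.

\begin{proposition}\label{prop:Lambda}
Let $U=E$ for $\CPI$, let $U\in\{E,\partial_y\}$ for $\CPII$, and let
$U\in\{E,\partial_x,\partial_y\}$ for $\CPIV$. Then
\[
\Lambda(U)\equiv\sum_zn_z\,U(z)\wedge\zeta_z\pmod{\kappa\Q}.
\]
\end{proposition}

\begin{proof}
We first compute $\Lambda$ on two kinds of vector fields. Suppose that
$ZI\subset I$, and let $\Delta$ be the matrix of $Z$ on $\C[x,y]/I$. Then
$[\Delta,x_0]=Z^1(x_0,y_0)$, $[\Delta,y_0]=Z^2(x_0,y_0)$ and $\Delta v=0$. The
commutation relation gives $[x_0,y_1]+[x_1,y_0]=\kappa(1-vw_0)$, where $w_0$ is
the reduction of $w$. Hence
\begin{equation}\label{eq:L1}
\Lambda(Z)=\tr\bigl(\Delta([x_0,y_1]+[x_1,y_0])\bigr)=\kappa\tr\Delta .
\end{equation}
Next let $\psi$ be a polynomial. By (\ref{eq:first}),
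$\eps t\,(\tr\psi(x,y))'$ lies in $\eps^2O$. Computing it from (\ref{eq:inf})
and taking the coefficient of $\eps$, we get
\begin{equation}\label{eq:L2}
\Lambda(X_{X\psi})=-\sum_zn_z(Y\psi)(z)=\sum_zn_z\,X_{X\psi}(z)\wedge\zeta_z .
\end{equation}
The second equality holds because $d(X\psi)_z=d\psi_z\circ DX_z$.

The value $\Lambda(Z)$ depends only on $Z^1,Z^2$ modulo $I$. So
$\Lambda=\sum_z\Lambda_z$, where $\Lambda_z$ depends only on a finite jet at
$z$. By polynomial interpolation, (\ref{eq:L1}) and (\ref{eq:L2}) hold at each
$z$ separately, for formal $Z$ and $\psi$.

The divergence $\delta$ of $U$ is constant, so at $z$ we can write
$U=\frac\delta2(\xi\partial_\xi+\eta\partial_\eta)+X_\varphi$. As $X$ is
invertible on the nonzero eigenspaces of $T$, we have
$\varphi=X\psi+g(\xi\eta)$ for some formal series $\psi,g$. Thus
\[
U=\bar U+X_{X\psi},\qquad
\bar U=\tfrac\delta2(\xi\partial_\xi+\eta\partial_\eta)+g'(\xi\eta)T,
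\]
and $\bar U$ is the component of $U$ of weight zero under $T$. It vanishes at
$z$ and preserves monomial ideals. Let
$w_1\xi\partial_\xi+w_2\eta\partial_\eta$ be its linear part. In the monomial
basis $\bar U$ is triangular, so (\ref{eq:L1}) and (\ref{eq:L2}) give
\[
\Lambda_z(U)\in n_z\,U(z)\wedge\zeta_z+\kappa(\Z w_1+\Z w_2).
\]

It remains to show that $w_1,w_2\in\Q$. Suppose that, in some linear
coordinates, $z$, $U$ and a constant multiple of $X$ are defined over $\Q$, and
that this multiple has eigenvalues $\pm1$ at $z$. Then $T$, its eigendirections
and $\bar U$ are defined over $\Q$, and the claim follows. This applies in the
given coordinates to the origin for $\CPII$, and to $(0,0)$, $(0,1)$, $(1,0)$
for $\CPIV$. For a zero $(x_*,0)$ with $x_*\neq0$ of $\CPI$ or $\CPII$, put
$x=x_*\tilde x$ and $y=y_*\tilde y$, where $y_*^2=-2x_*$ for $\CPI$ and $y_*=1$
for $\CPII$. Then $U$ is unchanged, and $X$ becomes a multiple of
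\[
\tilde y\partial_{\tilde x}+\tfrac12(\tilde x^2-1)\partial_{\tilde y}
\quad\text{or}\quad
\tilde y\partial_{\tilde x}+\tfrac12(\tilde x^3-\tilde x)\partial_{\tilde y},
\]
respectively. So the same argument applies.

The last case is $z=(\frac13,\frac13)$ for $\CPIV$. The affine map of order
three that permutes $1-x-y$, $y$, $x$ cyclically fixes $z$ and preserves $X$.
Hence it preserves $T$, and its linear part is diagonal in $\xi,\eta$. Averaging
$U$ under this map therefore does not change $w_1,w_2$. The average of a
constant field is $0$, and the average of $E$ is the radial field centered at
$z$. So $w_1=w_2\in\{0,1\}$.
\end{proof}

\subsection{Summary}

Put $e_z=E(z)\wedge\zeta_z/\nu$. Solving $DX_z\,\zeta_z=-Y(z)$ gives the
following table. For $\CPIV$ we have used
$X=x(1-x-2y)\partial_x-y(1-2x-y)\partial_y$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|}
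\hline
 & zero $z$ of $X$ & $\zeta_z$ & $e_z$\\
\hline
$\CPI$ & $(x_*,0)$, \ $x_*^2=-\frac16$ & $(0,\ x_*/2)$ & $-\frac1{24}$\\
\hline
$\CPII$ & $(0,0)$ & $(-\alpha,\ 0)$ & $0$\\
 & $(x_*,0)$, \ $x_*^2=-\frac12$ & $(\alpha/2,\ x_*/2)$ & $-\frac18$\\
\hline
$\CPIV$ & $z_0=(0,0)$ & $(-\alpha_2,\ \alpha_1)$ & $0$\\
 & $z_1=(0,1)$ & $(\alpha_2,\ \alpha_0-\alpha_2)$ & $-\alpha_2$\\
 & $z_2=(1,0)$ & $(\alpha_1-\alpha_0,\ -\alpha_1)$ & $-\alpha_1$\\
 & $z_*=(\frac13,\frac13)$ & $(\alpha_0-\alpha_1,\ \alpha_2-\alpha_0)$
 & $\frac13-\alpha_0$\\
\hline
\end{tabular}
\end{center}

\begin{proposition}\label{prop:inf}
Let $\Gamma$ be the connection matrix in any basis of $V$. Modulo $\kappa\Q$,
\[
[\tr pq']\equiv\sum_zn_ze_z+\kappa[\tr\Gamma],\qquad
[\tr q]\equiv\sum_zn_z\zeta^1_z,\qquad
[\tr p]\equiv\sum_zn_z\zeta^2_z .
\]
The second congruence is asserted for $\CPII$ and $\CPIV$, and the third for
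$\CPIV$.
\end{proposition}

\begin{proof}
In the stated cases, (\ref{eq:first}) gives $[\tr q]=\Lambda(-\partial_y)$ and
$[\tr p]=\Lambda(\partial_x)$. Proposition \ref{prop:Lambda} then gives the last
two congruences.

A change of basis adds a logarithmic derivative to $\tr\Gamma$, so it changes
$[\tr\Gamma]$ by a rational number. We may therefore use the basis of
Proposition \ref{prop:monomial}, in which $\Gamma v=0$. Let $Q,P$ be the
matrices of $q,p$ in this basis. The matrix of $q'$ is $Q'+[\Gamma,Q]$, whence
\[
\tr pq'=\tr PQ'+\tr(\Gamma[Q,P])=\tr PQ'+\kappa\tr\Gamma .
\]
Substituting (\ref{eq:expand}) in $Q=t^{a/\nu}x$ and $P=t^{b/\nu}y$, we obtain
\[
[\tr PQ']=\frac1\nu\tr(a\,x_0y_1-b\,y_0x_1)=\frac1\nu\Lambda(E).
\]
We conclude by Proposition \ref{prop:Lambda}.
\end{proof}

\section{Algebraic Solutions at $t=c\in\C$}

We use the following {\it auxiliary functions}:
\begin{alignat*}{2}
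&\CPI:&\quad&H,\\
&\CPII:&&H_\pm=H\pm\tfrac12\tr q,\\
&\CPIV:&&H_0=H,\quad H_1=H+\tr q,\quad H_2=H-\tr p .
\end{alignat*}
A branch at $c\in\C$ is a {\it pole} if $(q,p)$ is not bounded. By the residue at
a branch we mean the coefficient of $u^{-1}=(t-c)^{-1}$. For the Painlev\'e test
of matrix equations with unrestricted commutator, see \cite{BS}.

\begin{proposition}\label{prop:finite}
At every branch at $c\in\C$, the residues of the auxiliary functions are
nonnegative integers. At a pole, at least one of them is positive. The residue
of $\tr\Gamma$ is rational in any basis.
\end{proposition}

\begin{proof}
As before, it suffices to prove the last assertion in one basis. If the branch
is not a pole, the auxiliary functions lie in $O$. The lattice $L$ of $(q,p)$
satisfies $u\nabla L\subset\m L$, so $\tr\Gamma$ has residue $0$ in a basis of
$L$.

At a pole, choose $r>0$ so that $\sigma=u^r$ gives a critical pair. We apply
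Proposition \ref{prop:limit}(3) to (\ref{eq:scale}). If $r>1$, then
$\sigma\nabla$ induces $X^0$. If $r<1$, then $u\nabla$ induces $rE$. Both fields
vanish only at the origin, so both cases are impossible. Thus $r=1$, and
$u\nabla$ induces $X^0+E$. At the origin this field has eigenvalues $a,b$. Its
other zeros are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & zeros & multiplicities in $I$ & eigenvalues & $H'$\\
\hline
$\CPI$ & $(1,-2)$ & $k$ & $-1,\,6$ & $-\tr q$\\
$\CPII$ & $(1,-1),\,(-1,1)$ & $k_+,\,k_-$ & $-1,\,4$ & $-\frac12\tr q^2$\\
$\CPIV$ & $(-1,1),\,(1,0),\,(0,-1)$ & $k_0,\,k_1,\,k_2$ & $-1,\,3$ & $\tr pq$\\
\hline
\end{tabular}
\end{center}
These multiplicities are not all zero, since the pair is critical.

Proposition \ref{prop:limit}(2) gives the coefficient of $u^{-2}$ in $H'$. So
the residue of $H$ is $k$, $(k_++k_-)/2$ and $k_0$ in the three cases. For
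$\CPII$, $\tr q$ has residue $k_+-k_-$. For $\CPIV$, $\tr q$ and $\tr p$ have
residues $k_1-k_0$ and $k_0-k_2$. Hence the auxiliary functions have residues
$k$, $k_\pm$ and $k_j$.

In a basis of $L$, the residue of $\tr\Gamma$ is the trace of $X^0+E$ on
$\C[x,y]/I$. Filter each local factor by the powers of its maximal ideal. We see
that the eigenvalues on this factor are sums of eigenvalues of the linear part.
So the trace is an integer.
\end{proof}

\section{Residue Calculus and Necessary Conditions}

For $g\in F$, let $\langle g\rangle$ be the sum of $[g]$ over all branches at
$\infty$. The residue theorem for $\operatorname{Tr}_{F/\C(t)}g$ shows that
$\langle g\rangle$ is also the sum of the residues of $g$ at all finite
branches. By Proposition \ref{prop:finite},
\begin{equation}\label{eq:positive}
\langle\tr\Gamma\rangle\in\Q,\qquad
\langle g\rangle\in\Z_{\ge0}\ \text{ for every auxiliary function }g .
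\end{equation}
The next identity is the matrix form of a known relation between the Hamiltonian
and the classical action; see \cite{IP}.

\begin{proposition}\label{prop:virial}
We have $2\langle H\rangle=\langle\tr pq'\rangle+\langle\tr\ell\rangle$.
\end{proposition}

\begin{proof}
Euler's identity and Hamilton's equations give
\[
\tr(b\,pq'-a\,qp')+\nu tH'=(\nu+2)H-(\nu+1)\tr\ell .
\]
Since $a+b=\nu+1$, this says that
$2H=\tr pq'+\tr\ell+\frac1{\nu+1}(\nu tH-a\tr pq)'$.
\end{proof}

As $\kappa\notin\Q$, we can fix a $\Q$-linear map $\rho:\C\to\Q$ with
$\rho(1)=1$ and $\rho(\kappa)=0$. We put $\beta=\rho(\alpha)$ and
$\beta_i=\rho(\alpha_i)$, so that $\beta_0+\beta_1+\beta_2=1$.

Let $N_z$ be the sum of $n_z$ over the branches at $\infty$. Then
$N=\sum_zN_z$ is positive. For $\CPII$, let $N_0$ be the number attached to the
origin, and put $N_*=N-N_0$. For $\CPIV$, put $N_i=N_{z_i}$ and $N_*=N_{z_*}$.

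\begin{theorem}\label{thm:residue}
For an algebraic solution of $\CPI$, we have $\langle H\rangle=-N/48$.
For $\CPII$,
\begin{equation}\label{eq:resII}
\langle H_\pm\rangle=\frac{N_0}2\,\beta(\beta\mp1)
-\frac{N_*}4\Bigl(\beta\mp\frac12\Bigr)^2 .
\end{equation}
For $\CPIV$,
\begin{equation}\label{eq:resIV}
\sum_j\beta_j\langle H_j\rangle=-\sum_iN_i\beta_{i+1}\beta_{i+2}
-\frac{N_*}6\sum_i(\beta_{i+1}-\beta_{i+2})^2,
\end{equation}
and, if $N_*=0$,
\begin{equation}\label{eq:resIVb}
\sum_j\langle H_j\rangle=\sum_iN_i\,(3\beta_{i+1}\beta_{i+2}+\beta_i-1).
\end{equation}
\end{theorem}

\begin{proof}
Sum the congruences of Proposition \ref{prop:inf} over the branches and apply
$\rho$. The term $\kappa\langle\tr\Gamma\rangle$ disappears by
(\ref{eq:positive}). The entries of the table in Section 2.3 that occur are
affine functions of the parameters with rational coefficients. Hence
\[
\rho\langle\tr pq'\rangle=\sum_zN_ze_z(\beta),\quad
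\langle\tr q\rangle=\sum_zN_z\zeta_z^1(\beta),\quad
\langle\tr p\rangle=\sum_zN_z\zeta_z^2(\beta),
\]
with the same restrictions as in Proposition \ref{prop:inf}. In the last two
formulas we have used that $\tr q$ and $\tr p$ are differences of auxiliary
functions, so that the left sides are rational. For the same reason,
$\rho\langle\tr\ell\rangle$ is obtained from
$\ell(\langle\tr q\rangle,\langle\tr p\rangle)$ by replacing $\alpha$ with
$\beta$. Now apply $\rho$ to Proposition \ref{prop:virial}. Since
$\langle H\rangle\in\Q$, we get
\[
\langle H\rangle=\frac12\sum_zN_z\bigl(e_z+\ell(\zeta_z)\bigr)\Big|_{\alpha=\beta}.
\]

Substituting the table gives the formulas for $\CPI$ and $\CPII$. For $\CPIV$,
the coefficients of $N_i$ in $\langle H_i\rangle$, $\langle H_{i+1}\rangle$,
$\langle H_{i+2}\rangle$ are
\[
\beta_{i+1}\beta_{i+2},\qquad(\beta_{i+1}-1)\beta_{i+2},\qquad
\beta_{i+1}(\beta_{i+2}-1).
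\]
The coefficient of $N_*$ in $\sum_j\beta_j\langle H_j\rangle$ is
\[
\frac12\Bigl(\frac13-\beta_0+\beta_1(\beta_0-\beta_1)-\beta_2(\beta_2-\beta_0)\Bigr)
=-\frac16\sum_i(\beta_{i+1}-\beta_{i+2})^2 .
\]
This proves (\ref{eq:resIV}) and (\ref{eq:resIVb}).
\end{proof}

\section{Reduction of the Parameters}

The B\"acklund transformations involve inverse matrices. We first find when
these exist.

\begin{proposition}\label{prop:det}
Let $f,g$ be holomorphic matrix functions with $[g,f]=\kappa(1-vw)$ and
$f'=gf+fg+\gamma$, where $\gamma\in\C$. If $\det f\equiv0$, then
$\gamma\in\kappa\Q$.
\end{proposition}

\begin{proof}
Near a generic $t$, let $\Pi\ne0$ be the spectral projector onto the generalized
kernel of $f$. We have $\tr\Pi f=0$. Also $\tr\Pi'f=0$, because $\Pi'$ is
off-diagonal with respect to $\Pi$. Hence
\[
0=\tr\Pi f'=2\tr(g\,\Pi f)+\gamma\tr\Pi .
\]
It suffices to show that $\tr(g\,\Pi f)\in\kappa\Z$.

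Fix $t$ and split the generalized kernel into cyclic subspaces for $f$, with
projectors $\Pi_j$. Choose generators $b_j$ such that $\Pi_jv=f^{r_j}b_j$ for
some integers $r_j\ge0$. Define $D$ by $Df^kb_j=kf^kb_j$, and $D=0$ on
$\ker\Pi$. Then $[D,f]=\Pi f$. As $\Pi_j$ commutes with $f$, we have
$\tr(\Pi_j[g,f])=0$, that is, $w\Pi_jv=\tr\Pi_j$. Therefore
\[
\tr(g\,\Pi f)=-\tr(D[g,f])=\kappa\Bigl(\sum_jr_j\tr\Pi_j-\tr D\Bigr)\in\kappa\Z .
\qedhere
\]
\end{proof}

For $\CPII$, the proposition applies to $f=p+q^2+t/2$, $g=q$ and
$\gamma=\alpha+\frac12$. For $\CPIV$, it applies to $f=f_i$,
$g=f_{i+1}+(f_i-t)/2$ and $\gamma=\alpha_i$. We call $s$ {\it admissible} if
$\beta\ne-\frac12$, and $s_i$ admissible if $\beta_i\ne0$; the transformation
$\pi$ is always admissible. An admissible transformation and its inverse are
defined on every solution. By the Cayley--Hamilton theorem, the new traces are
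rational functions of $t$ and the old traces. So an admissible transformation
gives a bijection of algebraic solutions, and also of rational solutions.

We call the parameters {\it reduced} if $0\le\beta\le\frac12$ for $\CPII$, and
if $\beta_0,\beta_1,\beta_2\ge0$ for $\CPIV$.

\begin{proposition}\label{prop:reduce}
Any parameters can be made reduced by finitely many admissible transformations.
\end{proposition}

\begin{proof}
The transformations do not increase the common denominator of the rational
numbers $\beta$ or $\beta_j$. For $\CPII$, $\pi$ changes the sign of $\beta$,
and $s$ decreases $|\beta|$ when $\beta<-\frac12$. For $\CPIV$, $s_i$ adds
$2\beta_i$ to $\sum_j\beta_j^2$, and so decreases this sum when $\beta_i<0$. In
both cases the process stops.
\end{proof}

\section{Algebraic Solutions for Reduced Parameters}

\subsection{Absence of poles}

\begin{proposition}\label{prop:poly}
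For reduced parameters, every algebraic solution is polynomial, and its limit
ideal at $\infty$ is supported at a single point $z$. For $\CPII$, $z$ is the
origin.
\end{proposition}

\begin{proof}
For $\CPII$, both terms of $\langle H_+\rangle$ in (\ref{eq:resII}) are
nonpositive, so both vanish by (\ref{eq:positive}). If $N_*>0$, then
$\beta=\frac12$ and $N_0=0$. This gives $\langle H_-\rangle=-N_*/4$, which is
impossible. Hence $N_*=0$, $\beta=0$ and $\langle H_\pm\rangle=0$.

For $\CPIV$, each term on the left of (\ref{eq:resIV}) is nonnegative and each
term on the right is nonpositive. So all of them vanish. If $N_*>0$, then all
$\beta_i$ equal $\frac13$, all $N_i$ vanish and all $\langle H_j\rangle$ vanish.
If $N_*=0$, then (\ref{eq:resIVb}) becomes
$\sum_j\langle H_j\rangle=\sum_iN_i(\beta_i-1)$. So again all
$\langle H_j\rangle$ vanish, and $\beta_i=1$ whenever $N_i>0$. This can hold for
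only one $i$.

By Proposition \ref{prop:finite}, the solution has no pole. Every derivative of
a trace is a polynomial in $t$ and the traces, so it is bounded at each finite
branch. A Puiseux series with all derivatives bounded is a power series. Thus
$F$ is unramified over $\C$. It follows that $F=\C(t)$ and that the traces are
polynomials.
\end{proof}

\subsection{Stationary points}

We use the following results of Wilson \cite{Wilson}, whose matrices are
$q/\kappa$ and $-p$.
\begin{itemize}
\item A point of $\CM$ is determined by the function
$\tau(\theta)=\det\bigl(q/\kappa+\sum_{j\ge1}\theta_jp^{j-1}\bigr)$.
\item The fixed points of the $\C^*$-action $(q,p)\mapsto(\mu q,\mu^{-1}p)$ are
points $c_\lambda$ indexed by the partitions $\lambda$ of $n$. At $c_\lambda$,
the function $\tau$ is a nonzero multiple of the Schur function $S_\lambda$,
written in the power sums $\theta_j$.
\end{itemize}
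The Hamiltonian equations of a linear combination $\Phi$ of traces define a
vector field on $\CM$. We call its zeros {\it stationary} for $\Phi$. The field
of $\tr pq$ generates the $\C^*$-action, so its stationary points are the
$c_\lambda$. Suppose that $\Phi$ is a sum of terms of distinct $\C^*$-weights.
Their fields at $c_\lambda$ lie in distinct weight spaces. So $c_\lambda$ is
stationary for $\Phi$ only if it is stationary for each term.

\begin{proposition}\label{prop:stat}
{\rm(1)} The point $c_\lambda$ is stationary for $\tr p^j$ if and only if
$\lambda$ is a $j$-core. The same holds for $\tr q^j$.

{\rm(2)} It is stationary for $\tr(qp^2-\gamma p)$ if and only if $\lambda$ is a
rectangle, with $k$ rows and $l$ columns, and $\gamma=(k-l)\kappa$. The same
holds for $\tr(pq^2-\gamma q)$.

{\rm(3)} If $q-p$ is nilpotent at $c_\lambda$, then $\lambda$ is a $2$-core.
\end{proposition}

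\begin{proof}
The involution $(q,p)\mapsto(p^{T},q^{T})$ of $\CM$ exchanges the traces of the
symmetrized words of bidegrees $(i,j)$ and $(j,i)$. At $c_\lambda$ these vanish
unless $i=j$. So the involution fixes $c_\lambda$, by Proposition
\ref{prop:words}. It is therefore enough to prove the first assertions of (1)
and (2).

The flow of $\tr p^j$ translates $\theta_j$. Thus it fixes $c_\lambda$ exactly
when $\partial S_\lambda/\partial\theta_j=0$. By the Murnaghan--Nakayama rule,
this means that $\lambda$ has no hook of length $j$.

The flow in (2) is $\dot q=qp+pq-\gamma$, $\dot p=-p^2$. Along the orbit of
$c_\lambda$ the matrix $p$ stays nilpotent. Differentiating the determinant and
using $\tr p=0$, we get $\dot\tau=-\mathcal D\tau$, where
\[
\mathcal D=\frac\gamma\kappa\,\frac{\partial}{\partial\theta_1}
+\sum_{j\ge1}(j+1)\theta_j\frac{\partial}{\partial\theta_{j+1}} .
\]
This is a linear equation on the polynomials of degree at most $n$ in
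$\theta_1,\dots,\theta_n$. So $c_\lambda$ is stationary exactly when
$\mathcal DS_\lambda=0$. Now
\[
\mathcal DS_\lambda=\sum_{(i,j)}\Bigl(\frac\gamma\kappa+j-i\Bigr)S_{\lambda-(i,j)},
\]
where the sum runs over the removable boxes $(i,j)$ of $\lambda$. Indeed, if
$\gamma/\kappa$ is a large integer $M$, then $\mathcal D$ acts on symmetric
polynomials in $M$ variables as the sum of the partial derivatives, and the
formula follows from the bialternant expression for $S_\lambda$. Both sides are
affine in $\gamma$, so it holds in general. Distinct removable boxes have
distinct values of $j-i$, and (2) follows.

In (3), we have $\tau(\theta_1,-1/\kappa,0,\dots)=\theta_1^n$. By homogeneity,
$S_\lambda$ contains no monomial $\theta_1^{n-2d}\theta_2^d$ with $d>0$. Let $d$
be the number of dominoes removed in passing from $\lambda$ to its $2$-core. All
ways of removing them carry the same sign in the Murnaghan--Nakayama rule
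\cite[Section 2.7]{JK}. So the coefficient of $\theta_1^{n-2d}\theta_2^d$ is
nonzero, and hence $d=0$.
\end{proof}

\subsection{The system of type II}

\begin{proposition}\label{prop:II}
For a reduced parameter, $\CPII(\alpha)$ has an algebraic solution if and only
if $\alpha=0$ and there is a $2$-core $\lambda$ of size $n$. The only such
solution is the constant curve $c_\lambda$ in $\CM$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a $2$-core. Its hook lengths are odd, so $c_\lambda$ is
stationary for $\tr p^2$, $\tr q^2$ and $\tr q^4$. Thus it is a constant
solution of $\CPII(0)$. It is also fixed by the linear action of $SL_2(\C)$ on
the pair $(q,p)$.

Conversely, take an algebraic solution. It is polynomial by Proposition
\ref{prop:poly}. Put $(x,y)=(t^{1/4}q,\,t^{-1/4}p)$. This is again a curve in
$\CM$, and
\begin{equation}\label{eq:inner}
t^{-1/2}x'=y+\tfrac14t^{-3/2}x,\qquad
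t^{-1/2}y'=x+\alpha t^{-3/4}+t^{-3/2}\bigl(2x^3-\tfrac14y\bigr).
\end{equation}
We claim that $(x,y)$ is bounded at $\infty$. Otherwise $t^{-r}(x,y)$ is
critical for some $r>0$. The pair $t^{-3/4}(x,y)$ is that of Section 2, and its
limit ideal is supported at the origin. Hence $r<\frac34$. By (\ref{eq:inner}),
$t^{-1/2}\nabla$ then induces $y\partial_x+x\partial_y$ for the critical pair.
This field vanishes only at the origin, contrary to Proposition
\ref{prop:limit}.

Consequently the polynomials $\tr q^j=t^{-j/4}\tr x^j$ vanish for $j\ge1$. So
$q$ is nilpotent, and the trace of $q''=2q^3+tq+\alpha$ gives $\alpha=0$. As
$t\to\infty$, the curve $(x,y)$ tends to a point $c_\infty\in\CM$. At this point
$x$ is nilpotent, and by (\ref{eq:inner}) the point is stationary for
$\tr(y^2-x^2)$. Put $\xi=(x+y)/\sqrt2$ and $\eta=(y-x)/\sqrt2$. Then at
$c_\infty$ we have $(\xi,\eta)=c_\lambda$ for some $\lambda$, and $\xi-\eta$ is
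nilpotent. By Proposition \ref{prop:stat}(3), $\lambda$ is a $2$-core. So
$c_\lambda$ is fixed by $SL_2(\C)$, and $c_\infty=c_\lambda$.

The vector field on the right of (\ref{eq:inner}) vanishes at $c_\lambda$ for
all $t$. In local coordinates $\chi$ on $\CM$ centered at $c_\lambda$, the
equation is therefore
\[
t^{-1/2}\chi'=A\chi+O(|\chi|^2)+O(|t|^{-3/2}|\chi|).
\]
The matrix $A$ is invertible, because it is the linear part of the generator of
a $\C^*$-action at an isolated fixed point. Since $\chi$ is a Puiseux series
tending to $0$, the left side is $O(|t|^{-3/2}|\chi|)$. Hence $\chi\equiv0$.
Thus $(x,y)\equiv c_\lambda$, and so $(q,p)\equiv c_\lambda$.
\end{proof}

\subsection{The system of type IV}

\begin{proposition}\label{prop:IV}
For reduced parameters, the algebraic solutions of $\CPIV$ are exactly the
following.
\begin{itemize}
\item[] {\rm Type A.} The constant curve $c_\lambda$, where $\lambda$ is a
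rectangle with $k$ rows and $l$ columns, for
$(\alpha_0,\alpha_1,\alpha_2)=(1,\,-(k-l)\kappa,\,(k-l)\kappa)$; and its images
under $\pi$ and $\pi^2$.
\item[] {\rm Type B.} The curve $(q-t/3,\,p-t/3)\equiv c$, for
$(\alpha_0,\alpha_1,\alpha_2)=(\frac13,\frac13,\frac13)$. Here $c$ is the image
of $c_\lambda$ under a fixed element of $SL_2(\C)$, and $\lambda$ is a $3$-core.
\end{itemize}
\end{proposition}

\begin{proof}
Take an algebraic solution, let $z$ be as in Proposition \ref{prop:poly}, and
put $(x,y)=(q,p)-tz$. If this pair is not bounded at $\infty$, then
$t^{-r}(x,y)$ is critical for some $r>0$. We have $r<1$, since the limit ideal
of $t^{-1}(x,y)$ is supported at the origin. For the critical pair,
$t^{-1}\nabla$ then induces the nondegenerate linear field $DX_z$. This
contradicts Proposition \ref{prop:limit}. So the traces of words in $x,y$ are
bounded polynomials, and $(x,y)$ is constant in $\CM$. It remains to find all
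solutions of this form.

If $z\neq z_*$, we may assume that $z=z_0$ by using $\pi$. The Hamiltonian is
\[
t\tr pq-\tr(qp^2-\alpha_2p)-\tr(pq^2+\alpha_1q).
\]
A point is stationary for all $t$ exactly when it is some $c_\lambda$ that is
stationary for each of the last two terms. Proposition \ref{prop:stat}(2) gives
Type A.

If $z=z_*$, the pair $(x,y)$ has the Hamiltonian
\[
\tr\Bigl(-\frac t3(x^2+xy+y^2)-xy(x+y)
+\bigl(\alpha_2-\tfrac13\bigr)y-\bigl(\alpha_1-\tfrac13\bigr)x\Bigr).
\]
The trace of a word of length at most three in two letters does not depend on
the order of the letters. Let $\omega=e^{2\pi i/3}$, and choose multiples
$\xi,\eta$ of $x-\omega y$, $x-\bar\omega y$ so that the substitution has
determinant $1$. The quadratic part is then a nonzero multiple of $t\,\xi\eta$,
and the cubic part is $A\xi^3+B\eta^3$ with $AB\ne0$. So a constant solution is
a point $(\xi,\eta)=c_\lambda$ that is stationary for $\tr\xi^3$, for
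$\tr\eta^3$, and for each of the linear terms in $\xi$ and $\eta$. The fields of
$\tr\xi$ and $\tr\eta$ are translations and vanish nowhere. Hence the conditions
are that $\alpha_1=\alpha_2=\frac13$ and, by Proposition \ref{prop:stat}(1),
that $\lambda$ is a $3$-core.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Types I and II}

\begin{proof}
An algebraic solution of $\CPI$ would have $\langle H\rangle<0$ by Theorem
\ref{thm:residue}. This contradicts (\ref{eq:positive}) and proves (1).

For $\CPII$, the condition $\alpha\in\Z$ is invariant under $s$ and $\pi$, and
the only reduced integer is $0$. Propositions \ref{prop:reduce} and
\ref{prop:II} therefore prove (2). They also show that the solution is rational.
\end{proof}

\subsection{Type IV}

\begin{proof}
We check that the two sets of parameters in (3) are invariant under admissible
transformations. This is immediate for Type B, and for $\pi$.

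Let $m=(m_0,m_1,m_2)\in\Z^3$ have sum $1$. Divide the integers into two classes,
the positive and the nonpositive ones. Exactly one entry of $m$ is alone in its
class; call its index $i(m)$. Let $\delta^{(i)}$ be the vector with entries
$0,-1,1$ in the positions $i,i+1,i+2$. The parameters of Type A are precisely
\[
(\alpha_0,\alpha_1,\alpha_2)=m+(k-l)\kappa\,\delta^{(i(m))},\qquad kl=n,
\]
and for them $\beta_j=m_j$. Suppose that $m_j\neq0$. The transformation $s_j$
replaces $m_j$ by $-m_j$, and $m_{j\pm1}$ by $1-m_{j\mp1}$. So it reverses all
three classes and exchanges the positions $j\pm1$. Hence $i(s_jm)=2j-i(m)$. A
direct check gives $s_j\delta^{(i)}=\delta^{(2j-i)}$. This proves the
invariance.

The reduced parameters in these two sets are exactly those in Proposition
\ref{prop:IV}. In Type A, the parameters determine $k-l$. Together with $kl=n$,
this determines the rectangle. Propositions \ref{prop:reduce} and \ref{prop:IV}
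now prove (3), and show that all the solutions are rational.
\end{proof}

This finishes the proof of Theorem \ref{thm:main}.

\subsection{Examples}

For $\lambda=(2,1)$, the point $c_\lambda$ is represented by
\[
q=\begin{pmatrix}0&0&-\kappa\\1&0&0\\0&0&0\end{pmatrix},\qquad
p=\begin{pmatrix}0&\kappa&0\\0&0&0\\1&0&0\end{pmatrix}.
\]
Here $\det f=t^3/8-\kappa^2$. Applying $s$ and then $\pi$, and taking the
characteristic polynomial of the new matrix $q$, we obtain (\ref{eq:example}).

For rational $\kappa$ there are further solutions. For $n=2$, the particles
$\pm\sqrt{-t/6}$ solve $\CPI$ with $\kappa=\frac16$, and the particles
$\pm\sqrt{-t/2}$ solve $\CPII(0)$ with $\kappa=\frac12$. Thus parts (1) and (2)
of Theorem \ref{thm:main} fail without a hypothesis on $\kappa$.

\end{document}
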